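# A short proof of the Künneth formula for local cohomology of Segre products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhang proved a Künneth formula for the local cohomology of a Segre product $M\#N$ with support in a Segre product of ideals $I\#J$. We give a short proof based on the identity $(I\otimes J)^t=I^t\otimes J^t$: tensor free resolutions of $I^t$ and $J^t$, pass to the limit in $t$, and restrict to diagonal degrees. The argument also applies to non-standard gradings.

## 1. Introduction

Let $\Bbbk$ be a field, and write $\otimes$ for $\otimes_\Bbbk$. Let $R,S$ be standard graded $\Bbbk$-algebras, and let $M,N$ be $\mathbb Z$-graded modules over $R,S$ respectively. The modules need not be finitely generated. Their *Segre product* is the graded $R\#S$-module
$$M\#N=\bigoplus_{n\in\mathbb Z}M_n\otimes N_n .$$
For a homogeneous ideal $I$ of $R$, put
$$M^{\rm sat}_I=\bigoplus_{\ell\in\mathbb Z}H^0\big(\operatorname{Proj}R\setminus V(I),\ \widetilde M(\ell)\big).$$
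The following is the main theorem of Li and Zhang [LZ, Theorems 1.2 and 3.2].

**Theorem.** *Let $I\subset R$ and $J\subset S$ be proper homogeneous ideals. There is an exact sequence of graded $R\#S$-modules*
$$0\to H^0_{I\#J}(M\#N)\to M\#N\to M^{\rm sat}_I\#N^{\rm sat}_J\to H^1_{I\#J}(M\#N)\to 0,$$
*and for every $k\ge2$ there is an isomorphism of graded $R\#S$-modules*
$$H^k_{I\#J}(M\#N)\cong\big(M^{\rm sat}_I\#H^k_J(N)\big)\oplus\big(H^k_I(M)\#N^{\rm sat}_J\big)\oplus\bigoplus_{\substack{i+j=k+1\\ i,j\ge2}}H^i_I(M)\#H^j_J(N).$$

We have made explicit two conventions that are not printed in [LZ]: the ideals are proper, and the last sum runs over $i,j\ge2$. This is the range that the proof in [LZ] produces. Section 4 shows that the statement is false if either convention is dropped.

### Previous results and proofs

Goto and Watanabe [GW, Theorem 4.1.5] proved the formula for the homogeneous maximal ideals, when the local cohomology of $M$ and $N$ vanishes in cohomological degrees $0$ and $1$. See also Stückrad and Vogel [SV, Chapter 0]. For general ideals, the literature offers three routes.

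1. **Injective resolutions.** This is the proof in [LZ]. It takes the Segre product of injective resolutions of $M$ and $N$. The terms need not be injective, so the structure theory of graded injective modules is used to prove them acyclic. Each term is then split into four parts to identify the torsion subcomplex.

2. **Sheaves.** One can identify $\operatorname{Proj}(R\#S)$ with $\operatorname{Proj}R\times\operatorname{Proj}S$, match the open sets and twisted sheaves, apply the Künneth theorem for quasi-coherent sheaves (see [SW], [Ke]), and check linearity over $R\#S$. The work then lies in the proof of the geometric Künneth theorem.

3. **Tensor products of Čech complexes.** Chardin, Holanda and Naéliton [CHN, Theorem 3.3] show that an augmented tensor product of truncated Čech complexes computes local cohomology supported in a product of ideals. The theorem can be deduced from this by taking diagonals. Their comparison uses a torsion lemma and the spectral sequences of a further double complex.

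Each route needs a comparison theorem, saying that a complex built from the two factors computes the desired cohomology.

### What is new

Our contribution is a proof that does not need this comparison. We work over $R\otimes S$, and we resolve the powers of the ideals instead of the modules. A tensor product of free resolutions is again a free resolution, so it computes Ext by definition. Beyond the textbook descriptions of local cohomology recalled in Section 2, the proof uses only linear algebra and one equality of radicals. It has no decomposition of injectives, acyclicity lemma, spectral sequence or product of schemes, and it uses no result of [LZ] or [GW].

The individual tools are known. The Künneth formula for Ext is classical [CE, Chapter XI], and we reprove the case we need. Limits of Ext modules of the *quotients* $R/I^t$ and $S/J^t$ have been used to compute local cohomology supported in the *sum* $I\otimes S+R\otimes J$; see [MNP, Theorem 3.4] for maximal ideals, and [Ra, §2]. Resolving a product of ideals in separate variables by a tensor product is also familiar; see, for example, [Kl]. Passing to the diagonal through a Čech complex appears, for the irrelevant ideal, in [La, §2.1]. We have not found the resulting proof of the theorem in the literature.

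## 2. Background

Let $A$ be a Noetherian ring graded by $\mathbb Z$ or $\mathbb Z^2$, let $\mathfrak c$ be a homogeneous ideal, and let $L$ be any graded $A$-module. All the maps displayed below preserve degrees.

**Local cohomology by Ext** [BS, §§1.3, 2.2 and Chapter 13]. We have $H^n_{\mathfrak c}(L)=\varinjlim_t\operatorname{Ext}^n_A(A/\mathfrak c^t,L)$. Put
$$D^n_{\mathfrak c}(L)=\varinjlim_{t\ge0}\operatorname{Ext}^n_A(\mathfrak c^t,L).$$
The long exact Ext sequences of $0\to\mathfrak c^t\to A\to A/\mathfrak c^t\to0$ give, in the limit, an exact sequence and isomorphisms
$$0\to H^0_{\mathfrak c}(L)\to L\to D^0_{\mathfrak c}(L)\to H^1_{\mathfrak c}(L)\to0,\qquad D^n_{\mathfrak c}(L)\cong H^{n+1}_{\mathfrak c}(L)\quad(n\ge1).\tag{1}$$
Here $L\to D^0_{\mathfrak c}(L)$ is the map from the term $t=0$ to the limit.

The module $D^0_{\mathfrak c}(L)$ is the usual ideal transform. In the setting of the theorem, Deligne's formula [BS, §§20.1–20.3] identifies
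$$D^0_I(M)=M^{\rm sat}_I,$$
compatibly with the canonical maps from $M$. We use this only to translate into the notation of [LZ].

**Local cohomology by the Čech complex** [BS, §5.1 and Chapter 13]. Suppose that homogeneous elements $h_1,\dots,h_r$ generate an ideal with the same radical as $\mathfrak c$. Then $H^\bullet_{\mathfrak c}(L)$ is, as a graded module, the cohomology of
$$C(h;L):\qquad 0\to L\to\bigoplus_iL_{h_i}\to\bigoplus_{i<j}L_{h_ih_j}\to\cdots .$$

**Linear algebra.** For complexes $X,Y$ of $\Bbbk$-vector spaces, the map
$$\bigoplus_{p+q=n}H^p(X)\otimes H^q(Y)\longrightarrow H^n(X\otimes Y),\qquad[x]\otimes[y]\longmapsto[x\otimes y],\tag{2}$$
is bijective. Indeed, each complex is the direct sum of a complex with zero differential and a contractible complex, and tensoring preserves contractibility. The formula shows that (2) is natural. It also shows that (2) is $R\otimes S$-linear and preserves bidegrees when $X$ and $Y$ are complexes of graded modules over $R$ and $S$.

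## 3. Proof of the theorem

Put
$$P=R\otimes S,\qquad \mathfrak b=I\otimes J,\qquad L=M\otimes N.$$
Then $P$ is a Noetherian $\mathbb Z^2$-graded ring, $\mathfrak b$ is a homogeneous ideal of $P$, and $L$ is a graded $P$-module.

**Step 1: tensor the resolutions.** For $t\ge0$, choose resolutions $F\to I^t$ and $G\to J^t$ by finitely generated graded free modules over $R$ and $S$. By (2), $F\otimes G$ is a free resolution over $P$ of
$$I^t\otimes J^t=\mathfrak b^t.$$
Consider the map of complexes
$$\operatorname{Hom}_R(F,M)\otimes\operatorname{Hom}_S(G,N)\longrightarrow\operatorname{Hom}_P(F\otimes G,L)$$
that sends $\varphi\otimes\psi$ to the homomorphism $x\otimes y\mapsto\varphi(x)\otimes\psi(y)$. The differentials on the Hom complexes are given by precomposition. This map is an isomorphism: by additivity it suffices to check free modules of rank one, where it is the identity of a shift of $M\otimes N$. Taking cohomology and using (2), we obtain
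$$\bigoplus_{p+q=n}\operatorname{Ext}^p_R(I^t,M)\otimes\operatorname{Ext}^q_S(J^t,N)\cong\operatorname{Ext}^n_P(\mathfrak b^t,L).$$

These isomorphisms commute with the transition maps in $t$. Indeed, if chain maps $u,v$ lift the inclusions $I^{t+1}\subseteq I^t$ and $J^{t+1}\subseteq J^t$, then $u\otimes v$ lifts $\mathfrak b^{t+1}\subseteq\mathfrak b^t$. Since tensor products commute with direct limits,
$$D^n_{\mathfrak b}(L)\cong\bigoplus_{p+q=n}D^p_I(M)\otimes D^q_J(N)\qquad(n\ge0).\tag{3}$$
The term $t=0$ shows that, under (3), the map $L\to D^0_{\mathfrak b}(L)$ is the tensor product of the canonical maps $M\to D^0_I(M)$ and $N\to D^0_J(N)$.

**Step 2: take the diagonal.** For a graded $P$-module $E$, put $E_\Delta=\bigoplus_nE_{(n,n)}$. This is an exact functor to graded $R\#S$-modules, and it turns $\otimes$ into $\#$. We claim that
$$H^k_{\mathfrak b}(L)_\Delta\cong H^k_{I\#J}(M\#N)\qquad(k\ge0).\tag{4}$$

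The algebra $R\#S$ is generated by $R_1\otimes S_1$, so it is Noetherian. Choose homogeneous generators $h_1,\dots,h_r$ of $I\#J$. They lie in $\mathfrak b$. Conversely, since $I$ and $J$ are proper, $\mathfrak b$ is generated by elements $f\otimes g$ with $f\in I_a$, $g\in J_b$ and $a,b\ge1$. The power $(f\otimes g)^{a+b}$ is a multiple of $f^b\otimes g^a\in I\#J$. Thus the $h_i$ generate $\mathfrak b$ up to radical, and $C(h;L)$ computes $H^\bullet_{\mathfrak b}(L)$.

Every denominator in $C(h;L)$ has diagonal bidegree. So a homogeneous fraction has diagonal bidegree exactly when its numerator does, which means that
$$C(h;L)_\Delta=C(h;M\#N).$$
Taking cohomology gives (4).

**Conclusion.** Apply $(-)_\Delta$ to (1) with $\mathfrak c=\mathfrak b$, and substitute (3) and (4). The exact sequence in (1) becomes the exact sequence of the theorem. For $k\ge2$, the isomorphism in (1) becomes
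$$H^k_{I\#J}(M\#N)\cong\bigoplus_{p+q=k-1}D^p_I(M)\#D^q_J(N).$$
The term $p=0$ is $M^{\rm sat}_I\#H^k_J(N)$, and the term $q=0$ is $H^k_I(M)\#N^{\rm sat}_J$. The remaining terms are $H^i_I(M)\#H^j_J(N)$ with $i=p+1\ge2$, $j=q+1\ge2$ and $i+j=k+1$. $\qquad\blacksquare$

## 4. Remarks on the statement

**Non-standard gradings.** Let $R,S$ be any finitely generated $\mathbb N$-graded algebras with $R_0=S_0=\Bbbk$. The algebra $R\#S$ is still finitely generated. Indeed, it is spanned by the monomials in homogeneous generators of $R$ and $S$ whose exponents satisfy one homogeneous linear equation, and Gordan's lemma applies. The proof therefore goes through unchanged, with $M^{\rm sat}_I$ and $N^{\rm sat}_J$ read as the ideal transforms $D^0_I(M)$ and $D^0_J(N)$.

If $H^0_I(M)=H^1_I(M)=0$, then $D^0_I(M)=M$ by (1), and likewise for $N$. So the same argument also proves the Goto–Watanabe theorem for non-standard gradings, a case outside the hypotheses of [LZ, Theorem 1.2].

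**The range $i,j\ge2$ is necessary.** Take $M=R=\Bbbk[x]$, $N=S=\Bbbk[y,z]$, $I=(x)$ and $J=(y,z)$. Then $R\#S\cong S$, with $I\#J$ corresponding to $J$. Hence $H^2_{I\#J}(R\#S)$ has dimension $1$ in degree $-2$. On the other hand,
$$R^{\rm sat}_I=\Bbbk[x,x^{-1}],\qquad H^1_I(R)=\Bbbk[x,x^{-1}]/\Bbbk[x].$$
Thus $R^{\rm sat}_I\#H^2_J(S)$ and $H^1_I(R)\#H^2_J(S)$ each have dimension $1$ in degree $-2$. Allowing $(i,j)=(1,2)$ in the sum would make the right-hand side too large.

**Properness is necessary.** Take $I=M=R=\Bbbk[x]$ and $J=N=S=\Bbbk[y]$. All local cohomology supported in the unit ideal $I\#J$ vanishes. But the middle map of the four-term sequence is $\Bbbk[xy]\to\Bbbk[xy,(xy)^{-1}]$, which is not surjective.
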